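\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\id}{id}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
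\newcommand{\pp}{\mathfrak{p}}
\newcommand{\MM}{\mathbf{M}}

\title[Cyclic group actions on complete intersections]{Thick subcategories for a cyclic group acting on a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group of order $p$ act on a commutative artinian complete intersection in characteristic $p$. For the group and for the ring separately, support varieties classify the thick subcategories of the stable category. We show that this fails for the skew group algebra, even when that algebra is local and symmetric with finitely generated cohomology. In fact the thick subcategories of the derived category of any acyclic quiver can be realised over a single point of the support variety. We also show that the Avramov--Buchweitz theorem on the vanishing of $\Ext$ does not extend to this setting.
\end{abstract}

\maketitle

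\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $p>0$. Support varieties are best understood for two classes of finite dimensional local algebras: group algebras of $p$-groups and commutative complete intersections. In both cases the thick subcategories of the stable module category correspond to the specialisation closed subsets of a projective variety defined by cohomology. For groups this is due to Benson, Carlson and Rickard \cite{BCR}. For complete intersections it is due to Stevenson \cite{St} and Carlson--Iyengar \cite{CI}, following Takahashi's work on hypersurfaces \cite{Ta}. In both cases, moreover, $\Ext^n(M,M')$ vanishes for large $n$ precisely when $M$ and $M'$ have disjoint supports. For complete intersections this is a theorem of Avramov and Buchweitz~\cite{AB}.

\medskip

The obvious common generalisation of the two classes is the skew group algebra $\Lambda=K\rtimes G$ of a $p$-group $G$ acting on an artinian local complete intersection~$K$. It is again local and selfinjective. Hochschild cohomology attaches a support variety $V(M)\subset\Proj\HH^{\ev}(\Lambda)$ to each module \cite{SS}, and these varieties are well behaved under the finiteness condition (Fg) of \cite{EHSST}. This raises the following problem: \emph{assuming \textup{(Fg)}, do support varieties classify the thick subcategories of $\stmod(K\rtimes G)$, and do they control the vanishing of $\Ext$?}

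There are positive results in several neighbouring situations. Nguyen and Witherspoon prove finite generation of cohomology for a class of modular skew group algebras \cite{NW}. Friedlander and Negron classify the thick ideals for the Drinfeld double $\mathcal O(\mathbb G_{(r)})\rtimes \mathbb G_{(r)}$ of a Frobenius kernel, provided that $\mathbb G$ has a quasi-logarithm, which linearises the action \cite{FN}; see also \cite{NP}. With no linearity hypothesis, Lau has recently classified the thick tensor ideals of perfect complexes on quotient stacks such as $[\Spec K/G]$ \cite{Lau}.

\medskip

In this paper we show that the answer is negative for every prime, already for the group of order $p$ acting on a truncated polynomial ring.

\begin{theorem}[see Theorem \ref{th:main}]\label{th:intro}
Let $B=kQ_1\otimes\cdots\otimes kQ_r$, where the $Q_i$ are finite connected quivers with at least one arrow and without oriented cycles. Then there is an action of the group $G$ of order $p$ on a ring $K=k[y_1,\dots,y_d]/(y_1^p,\dots,y_d^p)$ such that $\Lambda=K\rtimes G$ is local and symmetric and satisfies \textup{(Fg)}, together with a closed point $\pp\in\Proj\HH^{\ev}(\Lambda)$ and an exact functor $\Phi_B:D^b(B)\to\stmod\Lambda$ with the following properties.
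\begin{enumerate}
\item We have $V(\Phi_BX)=\{\pp\}$ for all $X\ne0$.
\item For an object $X$ and a set of objects $\mathcal Y$ in $D^b(B)$, we have $\Phi_BX\in\thick(\Phi_B\mathcal Y)$ if and only if $X\in\thick(\mathcal Y)$.
\end{enumerate}
\end{theorem}

Thus the poset of thick subcategories of $D^b(B)$ embeds in that of the thick subcategories supported at $\pp$. Taking Kronecker quivers, one finds all closed subsets of $(\PP^1)^r$ over a single point. Replacing Hochschild cohomology by another ring or space does not help: the lattice of thick subcategories of $\stmod\Lambda$ need not be distributive (Corollary \ref{cor:distr}).

The second half of the problem is settled by two small examples.

\begin{theorem}[see \S\ref{sec:small}]\label{th:small}
Let $K_n=k[x,v_1,\dots,v_n]/(x^p-1,v_1^p,\dots,v_n^p)$ and $\Lambda_n=K_n\rtimes\langle g\rangle$, where $g(x)=x$ and $g(v_i)=xv_i$. These algebras satisfy \textup{(Fg)}, and the following hold.
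\begin{enumerate}
\item There are $\Lambda_1$-modules $M,M'$ with $\Ext^i(M,M')=0$ and $\Ext^i(M',M)\neq0$ for all $i>0$.
\item There are $\Lambda_2$-modules $M_\lambda$, $\lambda\in\PP^1(k)$, all having the same one-point support, with $\Ext^i(M_\lambda,M_\mu)=0$ for all $i>0$ and $\lambda\ne\mu$.
\end{enumerate}
\end{theorem}

\medskip

The idea is to imitate a grading by a non-linear action. Let $S$ be a truncated polynomial ring graded by an elementary abelian $p$-group $N$. We put $K=kN\otimes S$ and let a generator of $G$ multiply each homogeneous element of $S$ by its own degree, viewed as a unit in $kN$. Multiplication by $\chi\ne1$ makes $kN$ a free $kG$-module. Consequently, Tate cohomology retains only the morphisms which preserve degrees, and $\stmod\Lambda$ sees the category of \emph{graded} $S$-modules. That category has many simple objects, and it is large enough to encode quivers.

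For algebras with several simple modules it is well known that supports miss thick subcategories. For group algebras this is corrected by passing to tensor ideals \cite{BCR}. Here there is no such correction, as every thick subcategory of $\stmod\Lambda$ is already stable under tensoring with $G$-modules. Twisting by automorphisms which move a support variety is also the mechanism behind the examples of Benson and Witherspoon \cite{BW}, and our proof of (Fg) is in the spirit of \cite{BO}. Asymmetric vanishing of $\Ext$ over commutative Gorenstein rings which are not complete intersections was found by Jorgensen and \c Sega \cite{JS}.

\medskip

Our algebras are coideal subalgebras of local Hopf algebras. It follows that the analogue for exact module categories of the conjecture of Nakano, Vashaw and Yakimov \cite{NVY} on thick ideals is false (Corollary \ref{cor:hopf}). We do not settle that conjecture itself. Nor do we address (Fg) for arbitrary actions: we verify it directly for the actions that we use.

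\section{Notation and conventions}\label{sec:notation}
Unadorned tensor products are over $k$. Modules are left modules, except over the algebras $B$ and $\Sigma$ of \S\ref{sec:quivers}, where we use right modules. They are finite dimensional, except in the unbounded derived categories $D(-)$. We write $\thick(\mathcal Y)$ and $\Loc(\mathcal Y)$ for the thick and the localising subcategory generated by $\mathcal Y$. If $X$ and the objects of $\mathcal Y$ are compact, then by \cite[Lemma 2.2]{Ne}
\begin{equation}\label{eq:neeman}
X\in\Loc(\mathcal Y)\quad\Longrightarrow\quad X\in\thick(\mathcal Y).
\end{equation}

Let $\Lambda$ be a finite dimensional local selfinjective algebra. We identify $\stmod\Lambda$ with $D^b(\Lambda)/\perf\Lambda$ \cite{Ri} and denote its morphism spaces by $\uHom$. For $M,M'\in D^b(\Lambda)$ the map
\begin{equation}\label{eq:stable}
\Ext^i_\Lambda(M,M')\to\uHom(M,M'[i])
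\end{equation}
is bijective for $i\gg0$. For modules it is bijective for all $i>0$.

We say that $\Lambda$ satisfies (Fg) if $\HH^{\ev}(\Lambda)$ is a finitely generated algebra over which $\HH^*(\Lambda)$ and all $\Ext^*_\Lambda(M,M')$ are finite modules. It suffices that $\Ext^*_\Lambda(k,k)=\HH^*(\Lambda,k)$ be finite over some finitely generated graded subalgebra of $\HH^{\ev}(\Lambda)$. Indeed, the bimodules $\Lambda$ and $\Hom_k(M,M')$ are iterated extensions of $k$.

Assume (Fg), and let $V(M)\subset\Proj\HH^{\ev}(\Lambda)$ be the support of $\Ext^*_\Lambda(M,M)$. We use the following standard facts \cite{SS,EHSST}.
\begin{itemize}
\item[(V1)] $V(M)$ is empty if and only if $M=0$ in $\stmod\Lambda$.
\item[(V2)] The objects with support in a given closed set form a thick subcategory.
\item[(V3)] If $\Ext_\Lambda^*(M,M')$ is infinite dimensional then $V(M)\cap V(M')\ne\emptyset$.
\end{itemize}

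\section{The skew group algebra attached to a grading}\label{sec:algebra}
\subsection{Generalities}
Let $N\ne1$ be a finite elementary abelian $p$-group, written multiplicatively. Let $w_1,\dots,w_n$ be elements which generate $N$, repetitions being allowed. We grade
\[
S=k[v_1,\dots,v_n]/(v_1^p,\dots,v_n^p)=\bigoplus_{\chi\in N}S_\chi
\]
by putting $v_i$ in degree $w_i$. Note that $S_\chi\ne0$ for all $\chi$. Put $K=kN\otimes S$, with maximal ideal $\mm$, and define an algebra automorphism $g$ of $K$ by
\[
g(a\otimes s)=a\chi\otimes s\qquad(a\in kN,\ s\in S_\chi).
\]
It has order $p$. We put $G=\langle g\rangle$ and $\Lambda=K\rtimes G$. We denote all augmentations by~$\epsilon$.

If $x_1,\dots,x_m$ is a basis of $N$, then $K$ is the truncated polynomial ring of exponent $p$ in the $x_j-1$ and the $v_i$. Since $g(v_i)-v_i=(w_i-1)v_i$, the action on $\mm/\mm^2$ is trivial. In particular the action on $K$ cannot be linearised.

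\begin{lemma}\label{lem:symmetric}
The algebra $\Lambda$ is local and Frobenius. If $w_1\cdots w_n=1$ then it is symmetric.
\end{lemma}
\begin{proof}
The ideal $\mm\Lambda$ is nilpotent with quotient $kG$, so $\Lambda$ is local. Let $\lambda:K\to k$ be the coefficient of $1\otimes(v_1\cdots v_n)^{p-1}$ in the basis formed by group elements and monomials. This is a Frobenius form on $K$, so $\sum_jc_jg^j\mapsto\lambda(c_0)$ is a Frobenius form on $\Lambda$. If $w_1\cdots w_n=1$ then $\lambda$ is $g$-invariant. In that case $\lambda(c\,g^j(c'))=\lambda(c'g^{-j}(c))$, which says that the form on $\Lambda$ is symmetric.
\end{proof}

We will need a second description of $\Lambda$. Put $E=N\times G$. For $\chi\in N$ let $\tau_\chi$ be the automorphism of $E$ which fixes $N$ pointwise and sends $g$ to $\chi^{-1}g$. Then $\tau_\chi\tau_\psi=\tau_{\chi\psi}$. As a vector space $\Lambda=kE\otimes S$, both factors are subalgebras, and
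\begin{equation}\label{eq:commute}
se=\tau_\chi(e)s\qquad(e\in E,\ s\in S_\chi).
\end{equation}

\subsection{Finite generation}
\begin{proposition}\label{prop:fg}
The algebra $\Lambda$ satisfies \textup{(Fg)}.
\end{proposition}
\begin{proof}
Let $T=\{t_\chi\}$ be a second copy of $N$, and form the $p$-group $\Pi=E\rtimes T$ with $t_\chi et_\chi^{-1}=\tau_\chi(e)$. Put $\Gamma=k\Pi\otimes S$. By \eqref{eq:commute} we have algebra morphisms
\begin{align*}
\delta&:\Lambda\to\Gamma:es\mapsto et_\chi\otimes s,\\
\rho&:\Lambda\to k\Pi\otimes\Lambda:es\mapsto et_\chi\otimes es,
\end{align*}
where $e\in E$ and $s\in S_\chi$. Through $\delta$, the algebra $\Gamma$ is free over $\Lambda$ on either side, with basis $T$. Hence
\[
\Ext^*_\Lambda(k,k)\cong\Ext^*_\Gamma(k,\Hom_\Lambda(\Gamma,k))
\]
as modules over $\Ext_\Gamma^*(k,k)=H^*(\Pi,k)\otimes\Ext^*_S(k,k)$, which acts on the left hand side through $\delta^*$. As $\Gamma$ is isomorphic to the group algebra of $\Pi\times(\Z/p)^n$, this module is finite by Evens' theorem \cite{Ev}. Furthermore $\Ext^*_S(k,k)$ is finite over the subalgebra generated by the classes $z_i$ of the extensions
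\begin{equation}\label{eq:zi}
0\to k\to k[v_i]/(v_i^p)\xrightarrow{\,v_i\,}k[v_i]/(v_i^p)\to k\to0.
\end{equation}
So $\Ext^*_\Lambda(k,k)$ is finite over the finitely generated algebra $H^{\ev}(\Pi,k)[z_1,\dots,z_n]$. By \S\ref{sec:notation} it remains to show that $\delta^*$ maps this algebra into the image of
\[
-\otimes^L_\Lambda k:\HH^*(\Lambda)\to\Ext^*_\Lambda(k,k).
\]

First let $\zeta\in H^j(\Pi,k)$, $j>0$, be represented by an exact sequence of $\Pi$-modules $0\to k\to Y_1\to\cdots\to Y_j\to k\to0$. We make $Y_i\otimes\Lambda$ into a $\Lambda$-bimodule, using $\rho$ on the left and the second factor on the right. This gives a $j$-fold extension of the bimodule $\Lambda$ by itself, all of whose terms are free right modules. Applying $-\otimes_\Lambda k$ we recover the original sequence, restricted along $(\id\otimes\epsilon)\rho=(\id\otimes\epsilon)\delta$. Its class is $\delta^*(\zeta\otimes1)$.

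Next, to an $N$-graded $S$-bimodule $X$ we associate the $\Lambda$-bimodule $\tilde X=kE\otimes X$ with
\[
(es)(e'\otimes x)(e''s')=e\,\tau_\chi(e')\,\tau_{\chi\psi}(e'')\otimes sxs'\qquad(s\in S_\chi,\ x\in X_\psi).
\]
This construction is exact, $\tilde S=\Lambda$, and $\tilde X\cong X\otimes_S\Lambda$ as right modules. Moreover $\tilde X\otimes_\Lambda k$ is the $S$-module $X\otimes_Sk$ with trivial $E$-action. Let $S'\subset S$ be generated by the variables other than $v_i$, and consider the exact sequence of bimodules
\[
0\to S\xrightarrow{\ \sum_jv_i^j\otimes v_i^{p-1-j}\ }S\otimes_{S'}S\xrightarrow{\ v_i\otimes1-1\otimes v_i\ }S\otimes_{S'}S\to S\to0.
\]
Its terms are free right modules. Since $w_i^p=1$, its maps preserve degrees if the four generators are placed in degrees $1,w_i,1,1$. It therefore yields a class in $\HH^2(\Lambda)$. The image of this class is \eqref{eq:zi} restricted along $(\epsilon\otimes\id)\delta$, that is, $\delta^*(1\otimes z_i)$.
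\end{proof}

\section{Graded modules inside the stable category}\label{sec:functor}
\subsection{Setup}
We keep the notation of \S\ref{sec:algebra}. Let $D^N(S)$ be the unbounded derived category of $N$-graded $S$-modules and degree preserving maps. Let $\perf^NS$ be its subcategory of bounded complexes of finitely generated graded free modules. We write $S(\chi)$ for the free module on one generator of degree $\chi$, so that
\begin{equation}\label{eq:free}
\Hom_{D^N(S)}(S(\chi),S(\psi))=S_{\chi\psi^{-1}}.
\end{equation}

For a graded $S$-module $W$ we make the $K$-module $\MM W=kN\otimes W$ into a $\Lambda$-module by
\[
g(a\otimes w)=a\chi\otimes w\qquad(w\in W_\chi).
\]
The functor $\MM$ is exact, and so it induces an exact functor
\[
\Phi:\perf^NS\to D^b(\Lambda)\to\stmod\Lambda.
\]
All our results will follow from the next statement.

\begin{proposition}\label{prop:key}
Let $W,W'\in\perf^NS$.
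\begin{enumerate}
\item For every $i\in\Z$ there is an isomorphism of vector spaces
\[
\uHom(\Phi W,\Phi W'[i])\cong kN\otimes\bigoplus_{j\in\Z}\Hom_{D^N(S)}(W,W'[j]).
\]
\item There is a closed point $\pp\in\Proj\HH^{\ev}(\Lambda)$, independent of $W$, such that $V(\Phi W)=\{\pp\}$ whenever $W\ne0$.
\item There is an exact functor $\Psi:\stmod\Lambda\to D^N(S)$, independent of $W$, such that $\Psi\Phi W\cong\bigoplus_{j\in\Z}W[j]^{\oplus|N|}$.
\end{enumerate}
\end{proposition}

\subsection{Proofs}
For $\chi\in N$ let $kN_\chi$ denote $kN$ with $g$ acting as multiplication by $\chi$. This is a trivial $G$-module if $\chi=1$. Otherwise it is a free $kG$-module, since $\chi$ has order $p$ and permutes $N$ freely.

\begin{proof}[Proof of Proposition \ref{prop:key}(1)]
The complex $\MM W$ is bounded and consists of free $K$-modules. Hence $\Ext^*_\Lambda(\MM W,\MM W')$ is the hypercohomology of $G$ with coefficients in $\Hom_K(\MM W,\MM W')$. If an $S$-linear map $f$ multiplies degrees by $\chi$, then $g(1\otimes f)g^{-1}=\chi\otimes f$. So as a complex of $G$-modules
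\[
\Hom_K(\MM W,\MM W')=\bigoplus_{\chi\in N}kN_\chi\otimes\Hom_S(W,W')_\chi,
\]
where $G$ acts on the first factor and the differential acts on the second. It follows that
\[
\Ext^i_\Lambda(\MM W,\MM W')\cong\bigoplus_{\chi\in N}\bigoplus_{j\in\Z}H^{i-j}(G,kN_\chi)\otimes H^j(\Hom_S(W,W')_\chi).
\]
Only finitely many $j$ contribute. For $i>j$ the first factor is $kN$ if $\chi=1$, and zero otherwise. In view of \eqref{eq:stable} this proves the claim for $i\gg0$.

Now tensor $\MM W$ with the exact sequence of $G$-modules $0\to k\to kG\to kG\to k\to0$. The complex $kG\otimes\MM W\cong\Lambda\otimes_K\MM W$ is perfect. Thus $\Phi W\cong\Phi W[2]$, and the claim holds for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(2)]
The module $L_\chi=\MM S(\chi)$ is free of rank one over $K$, and $\End_K(L_\chi)=K$ as $G$-algebras. Hence $\Ext^*_\Lambda(L_\chi,L_\chi)=H^*(G,K)$ as rings. The $G$-stable decomposition $K=k\oplus\mm$ shows that $H^*(G,K)\to H^*(G,k)$ is surjective with nilpotent kernel. Therefore the radical of the annihilator of $\Ext^*_\Lambda(L_\chi,L_\chi)$ is the kernel $\pp_\chi$ of the composition
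\[
\HH^{\ev}(\Lambda)\to H^{\ev}(G,K)\to H^{\ev}(G,k)=k[t].
\]
This composition is finite by Proposition \ref{prop:fg}. So $\pp_\chi$ is a homogeneous prime of dimension one, and $V(L_\chi)=\{\pp_\chi\}$.

Since all components of $S$ are non-zero, \eqref{eq:free} and part (1) show that $\Ext^*_\Lambda(L_\chi,L_\psi)$ is infinite dimensional for all $\chi,\psi$. By (V3) the points $\pp_\chi$ all coincide; call this point $\pp$. The $S(\chi)$ generate $\perf^NS$, so $V(\Phi W)\subset\{\pp\}$ by (V2). If $W\ne0$ then $\Phi W\ne0$ by part (1), and we conclude by (V1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(3)]
For $\chi\in N$ put $g_\chi=\chi^{-1}g\in E$. This element has order~$p$. For a $\Lambda$-module $M$ let $C_\chi(M)$ be the Tate complex
\[
\cdots\to M\xrightarrow{\,g_\chi-1\,}M\xrightarrow{\,(g_\chi-1)^{p-1}\,}M\xrightarrow{\,g_\chi-1\,}M\to\cdots,
\]
with $g_\chi-1$ starting in even cohomological degrees. By \eqref{eq:commute} we have $sg_\chi=g_{\psi\chi}s$ for $s\in S_\psi$. So $s$ defines a morphism of complexes $C_\chi(M)\to C_{\psi\chi}(M)$. In other words, $C(M)=\bigoplus_\chi C_\chi(M)$ is a complex of graded $S$-modules, with $C_\chi(M)$ in degree~$\chi$.

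The construction is exact in $M$. Totalising over bounded complexes we obtain an exact functor $D^b(\Lambda)\to D^N(S)$. It kills $\Lambda$, which is free over each $k\langle g_\chi\rangle$. Hence it descends to an exact functor $\Psi$ on $\stmod\Lambda$.

We have $C(\MM W)=\bigoplus_{\chi,\psi}C_\chi(kN\otimes W_\psi)$, and $g_\chi$ acts on $kN\otimes W_\psi$ as multiplication by $\nu=\chi^{-1}\psi$. Both the action of $S$ and the differential of $W$ preserve $\nu$. So $C(\MM W)$ is a direct sum over $\nu\in N$ of complexes of graded $S$-modules. The summand indexed by $\nu$ is the tensor product of the Tate complex of the $G$-module $kN_\nu$ with $W$, the grading of $W$ being shifted by $\nu^{-1}$. If $\nu\ne1$ then this Tate complex is acyclic, and hence so is the summand. If $\nu=1$ then the Tate complex has zero differential, and the summand is $\bigoplus_jW[j]^{\oplus|N|}$.
\end{proof}

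\section{Quivers and graded truncated polynomial rings}\label{sec:quivers}
Given $N$ and $S$ as in \S\ref{sec:algebra} and a finite family $(\chi_i)$ in $N$, put $P=\bigoplus_iS(\chi_i)$ and
\[
\Sigma=\End_{D^N(S)}(P)=\bigoplus_{i,j}\Sigma_{ij},\qquad\Sigma_{ij}=S_{\chi_j\chi_i^{-1}}.
\]
The product $\Sigma_{il}\otimes\Sigma_{lj}\to\Sigma_{ij}$ is the one in $S$. We compose paths from left to right.

\begin{lemma}\label{lem:retract}
Let $B$ be as in Theorem \ref{th:intro}. One can choose $N$, $S$ and $(\chi_i)$ such that the product of the degrees of the variables is $1$, and such that there are algebra morphisms $B\xrightarrow{\iota}\Sigma\xrightarrow{\pi}B$ with $\pi\iota=\id$.
\end{lemma}
\begin{proof}
The assertion is stable under tensor products: one takes the product of the groups and the tensor products of the rings $S$ and of the modules $P$. So we may assume $B=kQ$. Denote the vertex set of $Q$ by $I$, and the source and target of an arrow $a$ by $s(a)$ and $t(a)$.

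In this proof we write $N$ additively. We let $N\subset\mathbb F_p^{\,I}$ be the subspace of vectors with coordinate sum zero. Fix a vertex $i_0$ and put $\chi_i=e_i-e_{i_0}$. For each arrow $a$ we take a variable $v_a$ of degree $e_{t(a)}-e_{s(a)}$. These degrees generate $N$ because $Q$ is connected. We add one more variable, whose degree is chosen to make the sum of all the degrees zero.

The algebra $\Sigma$ has a basis consisting of the triples $(i,m,j)$, where $m$ is a non-zero monomial in $S$ of degree $e_j-e_i$. A product of two basis elements is a basis element or zero. Since $Q$ has no oriented cycles, a path $\gamma$ from $i$ to $j$ has no repeated vertices, and it is determined by $i$ and its set of arrows. Thus
\[
\iota(\gamma)=\Bigl(i,\prod_{a\in\gamma}v_a,j\Bigr)
\]
defines an algebra morphism which sends distinct paths to distinct basis elements. Let $J$ be the span of the remaining basis elements. It suffices to show that $J$ is an ideal, since we may then take $\pi:\Sigma\to\Sigma/J\cong B$. For this we must show that if
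\[
(i,m,l)(l,m',j)=\iota(\gamma)
\]
then both factors are images of paths.

The monomial $m$ is the product of the variables in some set $U$ of arrows of $\gamma$. Decompose $U$ into maximal subpaths of $\gamma$, say $c$ of them. Their $2c$ endpoints are pairwise distinct. So the degree of $m$ has exactly $2c$ non-zero coordinates, located at these endpoints. On the other hand this degree equals $e_l-e_i$. If $l=i$ it follows that $U$ is empty. If $l\ne i$ it follows that $U$ is a single subpath with set of endpoints $\{i,l\}$. As $\gamma$ starts at $i$, in both cases $U$ is the initial segment of $\gamma$ from $i$ to $l$. Then $m'$ comes from the remaining segment, from $l$ to $j$.
\end{proof}

\section{Applications}
\subsection{Main result}
The following is a more precise version of Theorem \ref{th:intro}.

\begin{theorem}\label{th:main}
Let $B$ be as in Theorem \ref{th:intro}, choose $N,S,P$ as in Lemma \ref{lem:retract}, and let $\Lambda$ be the associated skew group algebra. Then $\Lambda$ is local and symmetric and satisfies \textup{(Fg)}. There are exact functors
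\[
D^b(B)\xrightarrow{\ \Phi_B\ }\stmod\Lambda\xrightarrow{\ \Psi_B\ }D(B)
\]
such that for all $X\in D^b(B)$
\begin{equation}\label{eq:retract}
\Psi_B\Phi_BX\cong\bigoplus_{j\in\Z}X[j]^{\oplus|N|},
\end{equation}
and $\Phi_B$ has properties \textup{(1)} and \textup{(2)} of Theorem \ref{th:intro}.
\end{theorem}
\begin{proof}
The claims about $\Lambda$ are Lemma \ref{lem:symmetric} and Proposition \ref{prop:fg}. Since $B$ has finite global dimension we have $D^b(B)=\perf B$. We let $B$ act on $P$ through $\iota$, we let $\Sigma$ act on $B$ through $\pi$, and we put
\[
\Phi_BX=\Phi(X\otimes^L_BP),\qquad\Psi_BM=\Hom(P,\Psi M)\otimes^L_\Sigma B.
\]
Here $\Hom(P,-)$ is taken in graded $S$-modules. It is exact, it commutes with direct sums, and it sends $X\otimes^L_BP$ to $X\otimes^L_B\Sigma$. So \eqref{eq:retract} follows from Proposition \ref{prop:key}(3) and $\pi\iota=\id$.

If $X\ne0$ then $X\otimes_B^LP\ne0$ by \eqref{eq:retract}. Hence property (1) follows from Proposition \ref{prop:key}(2). In property (2) one implication is clear. For the other, assume $\Phi_BX\in\thick(\Phi_B\mathcal Y)$. Then
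\[
\Psi_B\Phi_BX\in\thick(\Psi_B\Phi_B\mathcal Y)\subset\Loc(\mathcal Y).
\]
By \eqref{eq:retract} the object $X$ is a summand of $\Psi_B\Phi_BX$, so $X\in\Loc(\mathcal Y)$. We conclude by \eqref{eq:neeman}.
\end{proof}

\begin{corollary}\label{cor:distr}
If $B$ is the path algebra of the quiver $\bullet\to\bullet$, then the lattice of thick subcategories of $\stmod\Lambda$ is not distributive. In particular it is not isomorphic to the lattice of specialisation closed subsets of any space.
\end{corollary}
\begin{proof}
The three indecomposable $B$-modules $X_1,X_2,X_3$ form a short exact sequence. Each has endomorphism ring $k$ and no self-extensions, so $\Loc(X_i)$ consists of the direct sums of shifts of $X_i$. In particular $\Loc(X_i)\cap\Loc(X_j)=0$ for $i\ne j$.

Put $\mathcal T_i=\thick(\Phi_BX_i)$. Then $\mathcal T_3\subset\mathcal T_1\vee\mathcal T_2$. By \eqref{eq:retract} we have $\Psi_B(\mathcal T_i)\subset\Loc(X_i)$. Hence $\Psi_B$ vanishes on $(\mathcal T_3\cap\mathcal T_1)\vee(\mathcal T_3\cap\mathcal T_2)$. It does not vanish on $\mathcal T_3=\mathcal T_3\cap(\mathcal T_1\vee\mathcal T_2)$.
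\end{proof}

\begin{remark}
The complexes $\MM W$ are perfect on the stack $[\Spec K/G]$. By \cite[Theorem A]{Lau} the Balmer spectrum of the perfect complexes on this stack is the homogeneous spectrum of $H^*(G,K)$, which has two points. There is no conflict with Theorem \ref{th:main}, since the subcategories we have constructed are not required to be stable under tensoring over $K$ with equivariant vector bundles such as the $L_\chi$.
\end{remark}

\subsection{Module categories over local Hopf algebras}
If $\Lambda$ is a right coideal subalgebra of a finite dimensional Hopf algebra $A$, then $\Lambda$-modules form a module category over $A$-modules. This module category is exact by \cite[Theorem 6.1]{Sk} and \cite[Proposition 1.20]{AM}.

\begin{corollary}\label{cor:hopf}
There is a finite dimensional local Hopf algebra with an exact module category whose stable category has a non-distributive lattice of thick submodules.
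\end{corollary}
\begin{proof}
Let $\Lambda=K\rtimes G$ be as in Corollary \ref{cor:distr} and write $K=k[y_1,\dots,y_d]/(y_i^p)$. Let $\mathfrak u$ be the restricted enveloping algebra of $\Der_k(K)$. Its dual $\mathfrak u^*$ is a local Hopf algebra. Conjugation on $\Der_k(K)$ gives an action of $G$ on $\mathfrak u^*$ by Hopf automorphisms. So $A=\mathfrak u^*\rtimes G$, with $g$ grouplike, is a local Hopf algebra.

For $c\in K$ define $f_c\in\mathfrak u^*$ by $f_c(u)=\epsilon(u\cdot c)$. As $K$ is a $\mathfrak u$-module algebra and $\epsilon$ is $G$-invariant, $c\mapsto f_c$ is a $G$-equivariant algebra morphism. It is injective: if the monomial $y^\alpha$ occurs in $c$, then $f_c(\partial^\alpha)\ne0$ because all $\alpha_i<p$. The identity $f_c(uu')=f_{u'\cdot c}(u)$ shows that its image is a right coideal. Hence $\Lambda$ is a right coideal subalgebra of $A$.

Every $A$-module is an iterated extension of trivial modules. So every thick subcategory of $\stmod\Lambda$ is a submodule, and Corollary \ref{cor:distr} applies.
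\end{proof}

\subsection{Proof of Theorem \ref{th:small}}\label{sec:small}
The algebra $\Lambda_n$ is the one of \S\ref{sec:algebra} for the cyclic group $N=\langle x\rangle$ and $w_1=\cdots=w_n=x$. It satisfies (Fg) by Proposition \ref{prop:fg}. For a non-zero linear form $\ell$ in the $v_i$ consider the non-zero object
\[
W_\ell=\bigl(S(x)\xrightarrow{\,\ell\,}S(1)\bigr)\in\perf^NS.
\]
We represent objects of $\stmod\Lambda_n$ by modules. By Proposition \ref{prop:key}(1) and \eqref{eq:stable}, it suffices to compute morphisms in $\perf^NS$.

First let $n=1$ and $\ell=v_1$. The cokernel of $\ell$ lies in degree $1$, and its kernel lies in degree $x\cdot x^{p-1}=1$. So the cohomology of $W_\ell$ vanishes in degree $x$, which means that $\Hom(S(x),W_\ell[j])=0$ for all $j$. In the other direction, the morphisms from $W_\ell$ to shifts of $S(x)$ are computed by the complex
\[
S_{x^{-1}}=kv_1^{p-1}\xrightarrow{\,v_1\,}k=S_1,
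\]
whose differential is zero. Thus $M=\Phi S(x)$ and $M'=\Phi W_\ell$ satisfy (1).

Now let $n=2$ and let $\ell,\ell'$ be linearly independent. By \eqref{eq:free} the morphisms from $W_\ell$ to shifts of $W_{\ell'}$ are computed by a complex
\[
S_{x^{-1}}\to S_1\oplus S_1\to S_x.
\]
Up to signs, this is the component of degree $x$ of the Koszul complex on $\ell,\ell'$ over $S$, where the Koszul generators $\xi,\xi'$ have degree $x$. As we are in characteristic $p$, we have $S=k[\ell,\ell']/(\ell^p,\ell'^p)$. So the Koszul homology has the basis
\[
1,\qquad\ell^{p-1}\xi,\qquad\ell'^{\,p-1}\xi',\qquad(\ell\ell')^{p-1}\xi\xi'.
\]
All four elements have degree $1\in N$. Hence the component of degree $x$ is acyclic, and $\Hom(W_\ell,W_{\ell'}[j])=0$ for all $j$. For each $\lambda\in\PP^1(k)$ choose a linear form $\ell$ representing it and put $M_\lambda=\Phi W_\ell$. These modules have the required vanishing property, and they all have support $\{\pp\}$ by Proposition \ref{prop:key}(2). This proves~(2).\qed

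\begin{thebibliography}{99}
\bibitem{AM} N. Andruskiewitsch and J. M. Mombelli, \emph{On module categories over finite-dimensional Hopf algebras}, J. Algebra \textbf{314} (2007).
\bibitem{AB} L. L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000).
\bibitem{BCR} D. J. Benson, J. F. Carlson and J. Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. \textbf{153} (1997).
\bibitem{BW} D. J. Benson and S. Witherspoon, \emph{Examples of support varieties for Hopf algebras with noncommutative tensor products}, Arch. Math. \textbf{102} (2014).
\bibitem{BO} P. A. Bergh and S. Oppermann, \emph{Cohomology of twisted tensor products}, J. Algebra \textbf{320} (2008).
\bibitem{CI} J. F. Carlson and S. B. Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. \textbf{367} (2015).
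\bibitem{EHSST} K. Erdmann, M. Holloway, N. Snashall, \O. Solberg and R. Taillefer, \emph{Support varieties for selfinjective algebras}, $K$-Theory \textbf{33} (2004).
\bibitem{Ev} L. Evens, \emph{The cohomology ring of a finite group}, Trans. Amer. Math. Soc. \textbf{101} (1961).
\bibitem{FN} E. M. Friedlander and C. Negron, \emph{Support theory for Drinfeld doubles of some infinitesimal group schemes}, Algebra Number Theory \textbf{17} (2023).
\bibitem{JS} D. A. Jorgensen and L. M. \c Sega, \emph{Asymmetric complete resolutions and vanishing of Ext over Gorenstein rings}, Int. Math. Res. Not. (2005).
\bibitem{Lau} E. Lau, \emph{Perfect complexes on finite flat affine groupoids}, arXiv:2602.19269.
\bibitem{NVY} D. K. Nakano, K. B. Vashaw and M. T. Yakimov, \emph{On the spectrum and support theory of a finite tensor category}, Math. Ann. \textbf{390} (2024).
\bibitem{Ne} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).
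\bibitem{NP} C. Negron and J. Pevtsova, \emph{Hypersurface support and prime ideal spectra for stable categories}, Ann. $K$-Theory \textbf{8} (2023).
\bibitem{NW} V. C. Nguyen and S. Witherspoon, \emph{Finite generation of the cohomology of some skew group algebras}, Algebra Number Theory \textbf{8} (2014).
\bibitem{Ri} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989).
\bibitem{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).
\bibitem{SS} N. Snashall and \O. Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. \textbf{88} (2004).
\bibitem{St} G. Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. \textbf{150} (2014).
\bibitem{Ta} R. Takahashi, \emph{Classifying thick subcategories of the stable category of Cohen--Macaulay modules}, Adv. Math. \textbf{225} (2010).
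\end{thebibliography}

\end{document}
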